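\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}

\title{Smarr formula and thermodynamic potentials\\ of rotating black holes in Lanczos-Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the extended first law and the Smarr formula for non-extremal stationary black holes in any Lanczos-Lovelock theory with a non-degenerate anti-de Sitter vacuum. The couplings are finite, and the rotation and the horizon topology are arbitrary. The potential conjugate to each coupling is an explicit combination of the mass, a renormalized volume and absolutely convergent curvature integrals. We then evaluate all the potentials in closed form for Kerr-AdS and Myers-Perry black holes, in every dimension and with independent spins. The result extends the Cveti\v c-Gibbons-Kubiz\v n\'ak-Pope volume formula to every Lovelock order, and gives the leading correction to rotating black hole thermodynamics in an arbitrary Lanczos-Lovelock theory. Its Gauss-Bonnet case proves, in all dimensions, a formula that Wu and L\"u conjectured and verified up to eleven.
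\end{abstract}

\section{Introduction}

The laws of black hole mechanics~\cite{BCH} and the Smarr formula~\cite{Smarr} constrain a black hole even when its metric is unknown. This matters in Lanczos-Lovelock (LL) gravity~\cite{Lovelock}, where the static solutions follow from an algebraic equation~\cite{Wheeler} but no analogue of the Kerr metric is known for generic couplings.

The couplings $c_k$ of an LL theory carry dimensions, so each enters the Smarr formula together with a conjugate potential $\psi_k$. Kastor, Ray and Traschen constructed these potentials for static anti-de Sitter (AdS) black holes~\cite{KRT1,KRT2}. Liberati and Pacilio gave a Noether charge derivation that also covers asymptotically flat rotating ones~\cite{LP}. Neri and Liberati~\cite{NL}, whose work is our starting point, obtained finite potentials by enclosing the black hole in a Dirichlet wall. They removed the wall only for static, spherically symmetric solutions. For rotating ones they identified two obstacles: extracting the mass from the energy at the wall, and the lack of solutions on which to test the answer.

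There has been progress on both. For general covariant theories, the potentials have been written as a background-subtracted bulk integral plus an integral at infinity, both to be computed on each family of solutions~\cite{XTL,XLTZ,MTZ} (see also~\cite{HT}). Explicit values for arbitrary dimension and spins are available at the lowest orders. The potential $\psi_0$ of Kerr-AdS is the thermodynamic volume of~\cite{CGKP}. With the method of Reall and Santos~\cite{RS}, Wu and L\"u~\cite{WL} conjectured the quadratic correction for Myers-Perry black holes from the cases $d=5,6,7$ and verified it for $d\le11$. Lu and L\"u~\cite{LuLu} gave its AdS counterpart. Beyond quadratic order, the results we know of concern special cases, such as four dimensions~\cite{RS} or equal spins~\cite{Laporte}.

We obtain two results. The first is the extended first law and the Smarr formula
\begin{equation}
(d-3)M=(d-2)\big(TS+\Omega_H^iJ_i\big)+2\sum_k(k-1)c_k\psi_k
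\end{equation}
for stationary AdS black holes at finite couplings, with the contribution from infinity evaluated once for all solutions. The potentials are given in \eqref{psi}.

The second, and main, result is the value of every potential on the Kerr-AdS black hole with AdS radius $\ell$ and spin parameters $a_i$:
\begin{equation}\label{intro}
\psi_k=\frac{(d-3)!!}{(d-2k-1)!!}\big(r_+\R_k-4\pi kT\,\R_{k-1}\big)
+\frac{8\pi G_N\,(d-3)!}{(d-2k-1)!}\Big(\frac{-1}{\ell^{2}}\Big)^{k}\sum_ia_iJ_i .
\end{equation}
Here
\begin{equation}\label{Rp}
\R_p=\bar f^{\,d/2}\,\D^p\big(\bar f^{\,p-d/2}A\big)\Big|_{r=r_+},\qquad
\D=\frac1r\frac{\partial}{\partial r},\qquad \bar f=1+\frac{r^2}{\ell^2},
\end{equation}
and $A(r)$ is the horizon area as a function of the horizon radius at fixed $a_i$. To our knowledge \eqref{intro} is new for every dynamical term with $k\ge3$.

Section~\ref{s.cps} recalls the identities we need, and Section~\ref{s.ll} expands LL theories around a vacuum. The first result is derived in Section~\ref{s.thermo} and the second in Section~\ref{s.kerr}, apart from an angular integral that is evaluated in Appendix~\ref{app}.

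The signature is mostly plus, $d\ge4$ and $0\le k\le\lfloor d/2\rfloor$. We write $\Omega_{d-2}$ for the area of the unit sphere and set $(-1)!!=1$, $1/(-1)!=0$.

\section{Covariant phase space formalism}\label{s.cps}

Consider a covariant Lagrangian form $\mathbf L=\sum_kc_k\mathbf L^{(k)}$ for the metric. Each term satisfies~\cite{Wald,IW}
\begin{align}
\delta\mathbf L^{(k)}&=-\mathcal G^{(k)\mu\nu}\delta g_{\mu\nu}\,\bm\epsilon+\dd\bm\Theta^{(k)}(g;\delta g),\\
\dd\mathbf q^{(k)}[\zeta]&=\bm\Theta^{(k)}(g;\mathcal L_\zeta g)-\zeta\cdot\mathbf L^{(k)}+\mathbf K^{(k)}[\zeta],\label{noether}
\end{align}
for every metric and every vector field $\zeta$. The constraint form $\mathbf K^{(k)}$ is dual to $-2\mathcal G^{(k)\mu}{}_\nu\zeta^\nu$. A symbol without the label $k$ denotes the sum weighted by the $c_k$.

Let $g$ be a solution with a Killing field $\xi$. We vary both $g$ and the $c_k$ in \eqref{noether}, keeping $\xi$ fixed. Since $\mathcal L_\xi g=0$, the first term on the right varies into $\mathcal L_\xi\bm\Theta(g;\delta g)$. Cartan's formula then gives the extended Iyer-Wald identity~\cite{XTL}
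\begin{equation}\label{master}
\dd\big(\delta\mathbf q-\xi\cdot\bm\Theta\big)=\delta\mathbf K-\sum_k\delta c_k\;\xi\cdot\mathbf L^{(k)} .
\end{equation}
The perturbation need not be stationary. If it solves the linearized field equations, then $\delta\mathbf K=0$.

We fix orientations as follows. In coordinates $(t,\varrho,\dots)$, the form dual to a vector $X^\mu$ has integral $\int\sqrt{-g}\,X^t$ on a slice. The form dual to a bivector has integral $\oint\sqrt{-g}\,X^{t\varrho}$ on a sphere. For $\xi^t=1$ and $\xi^\varrho=0$, the integral $\oint\xi\cdot\bm\Theta$ is minus the outward flux of $\Theta^\mu$.

\section{Lanczos-Lovelock theories around a vacuum}\label{s.ll}

For a tensor $X$ with the symmetries of the Riemann tensor, define
\begin{align}
L^{(k)}(X)&=\frac1{2^k}\delta^{\mu_1\nu_1\dots\mu_k\nu_k}_{\rho_1\sigma_1\dots\rho_k\sigma_k}\prod_{i=1}^kX^{\rho_i\sigma_i}_{\mu_i\nu_i},
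\qquad P^{(k)\mu\nu}{}_{\rho\sigma}(X)=\frac{\partial L^{(k)}}{\partial X^{\rho\sigma}_{\mu\nu}},\\
\mathcal G^{(k)\alpha}{}_\beta(X)&=-\frac1{2^{k+1}}\delta^{\alpha\mu_1\nu_1\dots\mu_k\nu_k}_{\beta\rho_1\sigma_1\dots\rho_k\sigma_k}\prod_{i=1}^kX^{\rho_i\sigma_i}_{\mu_i\nu_i}.
\end{align}
The LL theory has $X=R$, with $c_1=1/16\pi G_N$. The tensors $P^{(k)}$ are then divergence-free, and
\begin{equation}
\Theta^{(k)\mu}=2P^{(k)\mu\nu\rho\sigma}\nabla_\sigma\delta g_{\nu\rho},\qquad
q^{(k)\mu\nu}=-2P^{(k)\mu\nu\rho\sigma}\nabla_\rho\zeta_\sigma .
\end{equation}

\subsection{Shifted curvature}

A metric of constant curvature $\lambda$ is a solution when
\begin{equation}
\Upsilon(\lambda)\equiv\sum_kc_k\Upsilon_k=0,\qquad \Upsilon_k=\frac{(d-2)!}{(d-2k-1)!}\,\lambda^k .
\end{equation}
We assume that $\lambda=-1/\ell^2$ is a simple root. It then depends smoothly on the couplings, with
\begin{equation}\label{dl}
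\frac{\partial\ln\ell}{\partial c_k}=\frac{\Upsilon_k}{2\lambda\Upsilon'},\qquad\Upsilon'\equiv\Upsilon'(\lambda)\neq0 .
\end{equation}

As is common in the study of AdS charges (see e.g.~\cite{AMO}), we expand in the shifted curvature
\begin{equation}
F^{\mu\nu}_{\rho\sigma}=R^{\mu\nu}_{\rho\sigma}-\lambda\,\delta^{\mu\nu}_{\rho\sigma}.
\end{equation}
A tilde means that $R$ has been replaced by $F$. The tensor $F$ obeys the Bianchi identity, so $\tilde P^{(j)}$ is divergence-free. Contracting the Kronecker delta gives
\begin{equation}\label{B}
L^{(k)}=\sum_{j=0}^kB_{kj}\tilde L^{(j)},\qquad B_{kj}=\binom kj\frac{(d-2j)!}{(d-2k)!}\,\lambda^{k-j},
\end{equation}
and the same expansion holds for $P^{(k)}$, $\bm\Theta^{(k)}$ and $\mathbf q^{(k)}$. Put $b_j=\sum_kc_kB_{kj}$. Substitution yields
\begin{gather}
B_{k0}-2\lambda(d-1)B_{k1}=(d-1)\Upsilon_k,\qquad (d-2k)B_{k0}=d(d-1)\Upsilon_k,\label{id1}\\
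b_1-4\lambda(d-3)b_2=\frac{\Upsilon'}{d-2}\equiv c_* .\label{id2}
\end{gather}
Expanded in the same way, the field equations read
\begin{equation}\label{eom}
c_*\,\tilde{\mathcal G}^{(1)}_{\mu\nu}=O(F^2).
\end{equation}
On a solution the Ricci part of $F$ is therefore quadratically small.

\subsection{Asymptotic charges}\label{ss.charges}

We consider solutions that have the form $g=\bar g+h$ at large $\varrho$, with
\begin{equation}\label{fall}
\bar g=-\bar f(\varrho)\,\dd t^2+\frac{\dd\varrho^2}{\bar f(\varrho)}+\varrho^2\dd\Omega^2_{d-2},\qquad
h,\ \bar\nabla h,\ \bar\nabla^2h=O(\varrho^{1-d}).
\end{equation}
Components refer to the static orthonormal frame. A Killing field $\zeta$ of $\bar g$ has $\zeta,\bar\nabla\zeta=O(\varrho)$. Terms quadratic in $h$ thus contribute $O(R^{1-d})$ to our integrals over the sphere $\mathcal S_R$ at $\varrho=R$, and $O(\varrho^{-d})\,\dd\varrho$ to our integrals over a slice of constant $t$.

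Let $\mathbf k_\zeta[h]=\delta_h\mathbf q^{(1)}[\zeta]-\zeta\cdot\bm\Theta^{(1)}(\bar g;h)$, where $\delta_h$ denotes linearization at $\bar g$. Applying \eqref{master} to Einstein gravity with vacuum $\bar g$ gives, for any $h$,
\begin{equation}\label{dk}
\dd\mathbf k_\zeta[h]=\delta_h\tilde{\mathbf K}^{(1)}[\zeta].
\end{equation}
By \eqref{eom} the right side is integrable on a solution, so $Q[\zeta]=\lim_{R\to\infty}\oint_{\mathcal S_R}\mathbf k_\zeta[h]$ exists. The mass and angular momenta are the Abbott-Deser charges~\cite{AD} with the effective coupling $c_*$:
\begin{equation}
M=c_*Q[\partial_t],\qquad J_i=-c_*Q[\partial_{\phi_i}].
\end{equation}

We also need the flux of $\tilde{\mathbf q}^{(2)}$, which starts at linear order in $h$. We have
\begin{equation}
\bar\nabla_\nu\bar\nabla_\rho\zeta_\sigma=\lambda(\bar g_{\nu\sigma}\zeta_\rho-\bar g_{\nu\rho}\zeta_\sigma),\qquad
\tilde P^{(2)\mu\nu}{}_{\rho\nu}=-2(d-3)\,\tilde{\mathcal G}^{(1)\mu}{}_\rho .
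\end{equation}
Hence $\dd\,\delta_h\tilde{\mathbf q}^{(2)}=-4\lambda(d-3)\,\delta_h\tilde{\mathbf K}^{(1)}$, again for any $h$. Cut $h$ off smoothly inside $\mathcal S_R$, and integrate this relation and \eqref{dk} over a ball in AdS. The result is
\begin{equation}\label{q2}
\oint_{\mathcal S_R}\delta_h\tilde{\mathbf q}^{(2)}[\zeta]=-4\lambda(d-3)\oint_{\mathcal S_R}\mathbf k_\zeta[h],
\end{equation}
a version of the curvature formula for AdS charges of~\cite{AT}.

\section{Black hole thermodynamics}\label{s.thermo}

By a stationary black hole we mean a smooth vacuum solution with these properties:
\begin{enumerate}
\item A Killing field $\xi$ generates a horizon with surface gravity $\kappa=2\pi T>0$ and compact bifurcation surface $\mathcal B$, of any topology.
\item There is a slice $\Sigma$ with inner boundary $\mathcal B$, made of a compact set and one end at constant $t$.
\item On the end, \eqref{fall} holds and $\xi=\partial_t+\Omega_H^i\partial_{\phi_i}$.
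\end{enumerate}
No other symmetry is assumed. We write $\Sigma_R$ for the part of $\Sigma$ inside $\mathcal S_R$ and set $Q=Q[\xi]$, so that $c_*Q=M-\Omega_H^iJ_i$. With $\gamma$ the metric of $\mathcal B$, the entropy is~\cite{JM}
\begin{equation}\label{S}
S=\sum_kc_kS^{(k)},\qquad S^{(k)}=4\pi k\oint_{\mathcal B}L^{(k-1)}(R[\gamma]).
\end{equation}

\subsection{Thermodynamic potentials}

The integrals
\begin{equation}
I_j=\int_\Sigma\xi\cdot\tilde{\mathbf L}^{(j)},\qquad j\ge1,
\end{equation}
converge absolutely. For $j\ge2$ this follows from power counting, and for $j=1$ from \eqref{eom}. For $j=0$ we use the renormalized volume
\begin{equation}\label{I0}
I_0=\lim_{R\to\infty}\Big[\int_{\Sigma_R}\xi\cdot\bm\epsilon-\frac{\Omega_{d-2}R^{d-1}}{d-1}
+\frac1{2\lambda(d-1)}\oint_{\mathcal S_R}\xi\cdot\bm\Theta^{(1)}(\bar g;h)\Big].
\end{equation}

To see that this limit exists, expand the Komar integral:
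\begin{equation}
\oint_{\mathcal S_R}\mathbf q^{(1)}=-2\lambda\Omega_{d-2}R^{d-1}+Q+\oint_{\mathcal S_R}\xi\cdot\bm\Theta^{(1)}(\bar g;h)+o(1).
\end{equation}
The definition \eqref{I0} is therefore equivalent to
\begin{equation}\label{komar}
\oint_{\mathcal S_R}\mathbf q^{(1)}+2\lambda(d-1)\int_{\Sigma_R}\xi\cdot\bm\epsilon\ \longrightarrow\ Q+2\lambda(d-1)I_0 .
\end{equation}
By \eqref{noether}, the left side equals $2\kappa\,\mathrm{Area}(\mathcal B)+\int_{\Sigma_R}(\tilde{\mathbf K}^{(1)}-\xi\cdot\tilde{\mathbf L}^{(1)})$, which converges by \eqref{eom}.

The forms $\xi\cdot\tilde{\mathbf L}^{(j)}$ are closed, and their pull-back to any hypersurface tangent to $\xi$ vanishes. In computing the $I_j$ we may thus deform $\Sigma$ and let it end on any cross-section of the future horizon.

We now define
\begin{equation}\label{psi}
\boxed{\ \psi_k=-\sum_{j=0}^k\binom kj\frac{(d-2j)!}{(d-2k)!}\,\lambda^{k-j}I_j-M\,\frac{\partial\ln\ell}{\partial c_k}\ }
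\end{equation}
These numbers are computed on a single solution. No family of solutions is involved.

\subsection{First law of thermodynamics}

Let $(\delta g,\delta c_k)$ be any solution of the linearized field equations that is smooth up to $\mathcal B$ and for which $\delta g-2(\delta\ln\ell)g$ decays as in \eqref{fall}. This amounts to comparing solutions at equal values of $t/\ell$ and $\varrho/\ell$. The mass of each solution refers to its own normalized time. We show that
\begin{equation}\label{first}
\boxed{\ \delta M=T\delta S+\Omega_H^i\delta J_i+\sum_k\psi_k\,\delta c_k\ }
\end{equation}
Every such perturbation is the sum of one with $\delta\ell=0$ and a multiple of the scaling
\begin{equation}\label{W}
\delta_Wg=2g,\qquad\delta_Wc_k=(2k-d)c_k,\qquad\delta_W\ln\ell=1 .
\end{equation}
It is enough to treat these two cases.

\paragraph{Fixed AdS radius.}
Integrate \eqref{master} over $\Sigma_R$. On $\mathcal B$ we have $\xi=0$ and $\oint_{\mathcal B}\mathbf q^{(k)}=TS^{(k)}$. We also have $\oint_{\mathcal B}\delta\mathbf q^{(k)}=T\delta S^{(k)}$ for any $\delta g$, by the local computation in the proof of Theorem 6.1 of~\cite{IW}. (The entropy used there differs from \eqref{S} by terms quadratic in the extrinsic curvature of $\mathcal B$, which vanishes in the unperturbed solution.) Therefore
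\begin{equation}\label{stokes}
\oint_{\mathcal S_R}(\delta\mathbf q-\xi\cdot\bm\Theta)=T\delta S-\delta b_0\int_{\Sigma_R}\xi\cdot\bm\epsilon-\sum_{j\ge1}\delta b_jI_j+o(1).
\end{equation}

On the left we insert $\mathbf q=\sum_jb_j\tilde{\mathbf q}^{(j)}$ and $\bm\Theta=\sum_jb_j\tilde{\bm\Theta}^{(j)}$. The forms $\tilde{\mathbf q}^{(j\ge3)}$, their variations, and $\tilde{\bm\Theta}^{(j\ge2)}$ are at least quadratic in $(h,\delta g)$, so they drop out. Applying \eqref{q2} to both $h$ and $\delta g$, and then using \eqref{id2}, we find
\begin{align}
\oint_{\mathcal S_R}(\delta\mathbf q-\xi\cdot\bm\Theta)
&=\delta b_1\oint_{\mathcal S_R}\mathbf q^{(1)}+b_1\delta Q-4\lambda(d-3)\,\delta(b_2Q)+o(1)\nonumber\\
&=\delta(c_*Q)+\delta b_1\Big(\oint_{\mathcal S_R}\mathbf q^{(1)}-Q\Big)+o(1).
\end{align}
The condition $\delta\ell=0$ means $\sum_k\Upsilon_k\delta c_k=0$, so \eqref{id1} gives $\delta b_0=2\lambda(d-1)\delta b_1$. By \eqref{komar}, the term proportional to $\delta b_1$ is then $\delta b_0\big(I_0-\int_{\Sigma_R}\xi\cdot\bm\epsilon\big)+o(1)$. The divergent volume cancels against \eqref{stokes}, leaving
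\begin{equation}
\delta M-\Omega_H^i\delta J_i-T\delta S=-\sum_{j\ge0}\delta b_jI_j=\sum_k\psi_k\delta c_k .
\end{equation}

\paragraph{Scaling.}
The transformation \eqref{W} leaves $\mathbf L$ invariant. It preserves $S$, $J_i$ and the charge $M\ell$ of the dimensionless time. Hence $\delta_WM=-M$, and \eqref{first} reduces to
\begin{equation}\label{mass}
M=\sum_k(d-2k)\,c_k\psi_k .
\end{equation}
To prove this, use the trace of the field equations, $\sum_k(d-2k)c_kL^{(k)}=0$. In the expansion \eqref{B} of this trace, the $j=0$ coefficient is $d(d-1)\Upsilon=0$ by \eqref{id1}. The remaining terms therefore cancel pointwise, and the $I_j$ contribute nothing to \eqref{mass}. The last term of \eqref{psi} contributes $M$, by \eqref{dl} and $\sum_k(d-2k)c_k\Upsilon_k=-2\lambda\Upsilon'$. This completes the proof of \eqref{first}.

\subsection{Smarr formula}\label{ss.smarr}

The perturbation $\delta g=0$, $\delta c_k=c_k$ is admissible, and it rescales $M$, $J_i$ and $S$ by a common factor. The first law then gives the Gibbs free energy
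\begin{equation}\label{gibbs}
G\equiv M-TS-\Omega_H^iJ_i=\sum_kc_k\psi_k .
\end{equation}
Subtracting \eqref{mass} from $(d-2)$ times \eqref{gibbs}, we obtain
\begin{equation}\label{smarr}
\boxed{\ (d-3)M=(d-2)\big(TS+\Omega_H^iJ_i\big)+2\sum_k(k-1)c_k\psi_k\ }
\end{equation}

The asymptotically flat case is simpler. Take $d\ge5$, $c_0=0$, $c_1\ne0$ and $\partial^sh=O(\varrho^{3-d-s})$ for $s\le2$, and keep $c_0$ and $c_1$ fixed. In \eqref{master}, the surface terms with $k\ge2$ are $O(R^{-1})$ and the nonlinear part of the Einstein term is $O(R^{4-d})$. Thus \eqref{first} holds with
\begin{equation}\label{flat}
\psi_k=-I_k,\qquad k\ge2 .
\end{equation}
Rescaling lengths at fixed $c_1$ gives \eqref{smarr} again. This case is already contained in~\cite{LP,RS}.

\subsection{Comparison}

The Smarr formula of~\cite{NL} is obtained by subtracting a background that induces the same metric on the wall. Spherical symmetry guarantees that such a background exists. A wall around a rotating black hole need not embed isometrically in AdS, and our derivation uses only the decay \eqref{fall}.

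The formula of~\cite{NL} also contains a surface tension term that survives in AdS when the wall is removed. There is no separate term of this kind in \eqref{smarr}. Its role is taken by the last term of \eqref{psi}, which contributes $-M$ to the right side and makes $\psi_k$ the true conjugate of $c_k$.

The two parts of \eqref{psi} parallel the bulk and boundary parts in~\cite{XLTZ,MTZ}, where more general Lagrangians are allowed. For LL theories we have shown that the part from infinity is always $-M\,\delta\ln\ell$, whatever the rotation or horizon topology. It has the form of the work term of holographic thermodynamics~\cite{Ahmed}. Static counterparts appear in~\cite{KRT1,KRT2}.

\section{Potentials of Kerr-AdS black holes}\label{s.kerr}

Kerr-AdS solves the LL theory with $c_{k\ge2}=0$. Its potentials $\psi_{k\ge2}$ do not vanish: they measure the response to switching these couplings on.

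\subsection{Kerr-Schild solutions}

Write $d-2=2n+\varepsilon$ with $\varepsilon\in\{0,1\}$. There are $N=n+\varepsilon$ rotation planes. For odd $d$ we label the spins $a_0,\dots,a_n$. For even $d$ we label them $a_1,\dots,a_n$ and set $a_0=0$. Sums and products over $i$ with no stated range run over the rotation planes. Put
\begin{equation}
z=r^2,\qquad\Xi_i=1+\lambda a_i^2>0,\qquad\Xi=\prod_i\Xi_i,\qquad\Pi=\prod_i(z+a_i^2).
\end{equation}

Regard $\varrho$ as the radius in $\mathbb R^{d-1}$. Spheroidal coordinates are defined by writing the complex coordinate of the $i$-th plane as $\sqrt{(z+a_i^2)/\Xi_i}\,\mu_ie^{i\phi_i}$, and the unpaired coordinate for even $d$ as $r\mu_0$. The pairs $(\mu_i,\phi_i)$ range over a unit sphere with round measure $\dd\Omega$. Following~\cite{CLP}, define $y_1,\dots,y_n$ by
\begin{equation}\label{U}
U\equiv\sum_{i=0}^n\mu_i^2\prod_{\substack{j=0\\ j\ne i}}^n(z+a_j^2)=\prod_{\alpha=1}^n(z+y_\alpha^2).
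\end{equation}

We study the metrics
\begin{equation}\label{KS}
g_{\mu\nu}=\bar g_{\mu\nu}+Hl_\mu l_\nu,\qquad H=\frac{2m(r)\,r^{1-\varepsilon}}{U},\qquad
l=\partial_r-\frac{\partial_t}{\bar f(r)}-\sum_i\frac{a_i\,\partial_{\phi_i}}{z+a_i^2}.
\end{equation}
The vector $l$ is null, geodesic and affinely parametrized~\cite{GLPP}. The volume element does not depend on $H$ and equals $r^\varepsilon U\,\Xi^{-1}\dd t\,\dd r\,\dd\Omega$. Define
\begin{equation}
A(r)=\frac{\Omega_{d-2}\,\Pi}{r^\varepsilon\,\Xi},\qquad w(r)=\frac{2m\,r^{1+\varepsilon}}{\Pi},\qquad
\hat m=\frac{2m(\infty)\,\Omega_{d-2}}{\Xi}.
\end{equation}
The product $\sqrt{-g}\,H=2mr/\Xi$ is independent of the angles, and its integral over the sphere is $wA$.

Two families of solutions have this form, and both satisfy \eqref{fall}.
\begin{itemize}
\item[(a)] Constant $m$ gives Kerr-AdS~\cite{GLPP}. Its charges are $M=2c_1\hat m\big(\sum_i\Xi_i^{-1}-\varepsilon/2\big)$ and $J_i=2c_1\hat m\,a_i/\Xi_i$~\cite{GPP,DKT}.
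\item[(b)] Setting $a_i=0$ and $\Upsilon(\lambda+w/r^2)=M/(\Omega_{d-2}r^{d-1})$ gives the static LL black hole at finite couplings~\cite{Wheeler}, with $M=\Upsilon'\hat m$.
\end{itemize}
In both cases the horizon lies at $r=r_+$ and has area $A(r_+)$, and
\begin{equation}\label{hor}
w(r_+)=\bar f(r_+),\qquad w'(r_+)=-2\lambda r_+-4\pi T,\qquad M=\Upsilon'\hat m-\lambda\sum_ia_iJ_i .
\end{equation}

\subsection{Reduction to the horizon}

We use three facts from M\'alek and Pravda~\cite{MP}. They concern a metric $\bar g+Hl\otimes l$ with $\bar g$ of constant curvature and $l$ an affinely parametrized null geodesic field. Complete $l$ to a null frame, and label its $d-2$ spacelike (screen) directions by $I,J,\dots$. Let $\mathsf S$ and $\mathsf A$ be the symmetric and antisymmetric parts of the optical matrix $\nabla_Jl_I$, which is independent of $H$.
\begin{enumerate}
\item For any $H$, the components of $F$ with positive boost weight vanish (their eq.~(A.1)). These are the components with more contractions along $l$ than along the second null vector.
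\item For any $H$, the screen components are (their eq.~(A.4))
\begin{equation}\label{Fperp}
F^\perp_{IJKL}=H\big(\mathsf S_{IK}\mathsf S_{JL}-\mathsf S_{IL}\mathsf S_{JK}-\mathsf A_{IK}\mathsf A_{JL}+\mathsf A_{IL}\mathsf A_{JK}-2\mathsf A_{IJ}\mathsf A_{KL}\big).
\end{equation}
\item For an expanding Einstein metric, and a suitable origin of the affine parameter $r$, the optical matrix is block diagonal. Its blocks are $0$, $1/r$ or
\begin{equation}\label{block}
\frac1{r^2+y^2}\begin{pmatrix}r&y\\-y&r\end{pmatrix},
\end{equation}
with $y$ constant along the rays (their eqs.~(70)--(72)).
\end{enumerate}
The third fact applies to the congruence in \eqref{KS}, since it is that of Kerr-AdS. The trace of its optical matrix is $\partial_r\ln(r^\varepsilon U)$. Comparing poles in $r$ shows that there are $n$ blocks \eqref{block} with $y=y_\alpha$, and $\varepsilon$ blocks $1/r$.

The Kerr-Schild ansatz is known to simplify the LL field equations~\cite{EK}. Here we apply it to the Lagrangians. Consider the path $g_s=\bar g+sH\,l\otimes l$. The general variation formula gives
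\begin{equation}
\partial_s\tilde L^{(j)}=-H\tilde P^{(j)\mu\alpha\beta\gamma}R^\nu{}_{\alpha\beta\gamma}\,l_\mu l_\nu
+2\nabla_\mu\nabla_\sigma\big(H\tilde P^{(j)\mu\nu\rho\sigma}l_\nu l_\rho\big).
\end{equation}
By the first fact, no tensor built algebraically from $F$ and the metric has components of positive boost weight. The first term therefore vanishes. For the same reason, $\tilde P^{(j)\mu\nu\rho\sigma}l_\nu l_\rho$ is proportional to $l^\mu l^\sigma$.

The coefficient is the component of $\tilde P^{(j)}$ with all four indices in the null plane. In that component, the Kronecker delta forces every other index into the screen. Thus
\begin{equation}
\tilde P^{(j)\mu\nu\rho\sigma}l_\nu l_\rho=\frac j2\,s^{j-1}L^{(j-1)}(F^\perp)\,l^\mu l^\sigma,
\end{equation}
with $F^\perp$ evaluated at $s=1$. For a scalar $\varphi$ we have $\nabla_\mu\nabla_\sigma(\varphi\,l^\mu l^\sigma)=\nabla_\mu\big(l^\mu\nabla_\sigma(\varphi\,l^\sigma)\big)$. This involves only the volume element, which is independent of $s$. Integrating over $0\le s\le1$, we find for the metrics \eqref{KS}
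\begin{equation}\label{total}
\sqrt{-g}\,\tilde L^{(j)}=\partial_r^2\Big[\sqrt{-g}\,H\,L^{(j-1)}(F^\perp)\Big],\qquad j\ge1 .
\end{equation}

It remains to integrate over the angles. Appendix~\ref{app} proves that the average over the round sphere is
\begin{equation}\label{avg}
\big\langle L^{(p)}(F^\perp)\big\rangle=\nu_{p+1}\,w^p\,\frac{\D^pA}{A}\quad(0\le p\le n),\qquad
\nu_k\equiv\frac{(d-3)!!}{(d-2k-1)!!}.
\end{equation}
The angular integral of \eqref{total} is therefore $\nu_j\,\partial_r^2(w^j\D^{j-1}A)$. In the radial integral only $j=1$ receives a contribution from infinity, so
\begin{equation}\label{Ij}
I_j=\delta_{j1}\,\hat m-\nu_j\,\partial_r\big(w^j\D^{j-1}A\big)\Big|_{r_+},\qquad j\ge1 .
\end{equation}

For $I_0$, the first two terms of \eqref{I0} give minus the Euclidean volume of the ellipsoid $r\le r_+$, which is $r_+A/(d-1)$. The vector $\Theta^{(1)\mu}=l^\mu\nabla_\nu(Hl^\nu)$ has flux $\partial_r(wA)\to\hat m$ through large ellipsoids. Its divergence $\tilde L^{(1)}$ is integrable, so large spheres give the same limit. Hence
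\begin{equation}\label{I0KS}
I_0=-\frac{r_+A}{d-1}-\frac{\hat m}{2\lambda(d-1)} .
\end{equation}

\subsection{Closed form of the potentials}

Insert \eqref{Ij} and \eqref{I0KS} in \eqref{psi}. By \eqref{id1} and \eqref{hor}, the terms in $\hat m$ and $M$ combine into
\begin{equation}\label{spin}
\frac{\Upsilon_k}{2\lambda}\Big(\hat m-\frac M{\Upsilon'}\Big)=\frac{\Upsilon_k}{2\Upsilon'}\sum_ia_iJ_i .
\end{equation}
Put $Z_j=\bar f^j\D^jA|_{r_+}$. By \eqref{hor}, and since $\nu_0=1/(d-1)$, the other terms are
\begin{equation}\label{rest}
\sum_{j=0}^kB_{kj}\nu_j\big[r_+Z_j-j\,(2\lambda r_++4\pi T)Z_{j-1}\big].
\end{equation}

Let $[x]_s=x(x+2)\cdots(x+2s-2)$, with $[x]_0=1$. Then \eqref{B}, and the Leibniz rule applied to \eqref{Rp}, give
\begin{equation}\label{leib}
B_{kj}\nu_j=\nu_k\binom kj\lambda^{k-j}[d-2k+2]_{k-j},\qquad
\R_p=\sum_{j=0}^p\binom pj\lambda^{p-j}[d-2p]_{p-j}\,Z_j .
\end{equation}
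Using $[x+2]_s=[x]_s+2s\,[x+2]_{s-1}$, we obtain
\begin{equation}
\sum_jjB_{kj}\nu_jZ_{j-1}=k\nu_k\R_{k-1},\qquad
\sum_jB_{kj}\nu_jZ_j=\nu_k\big(\R_k+2\lambda k\,\R_{k-1}\big).
\end{equation}
The terms in $\lambda r_+\R_{k-1}$ cancel in \eqref{rest}. Adding \eqref{spin}, we reach our main result:
\begin{equation}\label{main}
\boxed{\ \psi_k=\nu_k\big(r_+\R_k-4\pi kT\,\R_{k-1}\big)+\frac{\Upsilon_k}{2\Upsilon'}\sum_ia_iJ_i\ }
\end{equation}
It holds for both families (a) and (b). For Kerr-AdS, $\Upsilon'=(d-2)/16\pi G_N$ and it becomes \eqref{intro}.

Consider any differentiable family of LL black holes that passes through Kerr-AdS at fixed $c_0$ and $c_1$. By \eqref{first}, to first order in the higher couplings,
\begin{equation}\label{shift}
\Delta G\big|_{T,\Omega_H}=\Delta M\big|_{S,J}=-T\,\Delta S\big|_{M,J}=\sum_{k\ge2}c_k\psi_k .
\end{equation}

The $\R_p$ have a geometric meaning. On the future horizon, choose the screen orthogonal to both $l$ and $\xi$. A Killing horizon is totally geodesic, so the intrinsic curvature of its cross-sections is $F^\perp+\lambda\delta$. With $\Omega_H^i=a_i\bar f/(z+a_i^2)$ one finds $\xi\cdot l=z^\varepsilon U/\Pi$. The area element $\sqrt{-g}\,\dd\Omega/(\xi\cdot l)$ is thus a constant multiple of $\dd\Omega$. Expanding as in \eqref{B}, with $d$ replaced by $d-2$, and using \eqref{avg} and \eqref{leib}, we get
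\begin{equation}\label{LK}
\oint_{\mathcal B}L^{(p)}(R[\gamma])=\nu_{p+1}\R_p,\qquad 0\le p\le n .
\end{equation}
This evaluates every term of the Jacobson-Myers entropy on the Kerr-AdS horizon. In particular, the temperature term of \eqref{main} is $-TS^{(k)}$.

\subsection{Known limits}

\paragraph{Einstein gravity.}
For $k=0$, \eqref{main} gives the thermodynamic volume of~\cite{CGKP},
\begin{equation}
\psi_0=\frac{r_+A}{d-1}+\frac{8\pi G_N}{(d-1)(d-2)}\sum_ia_iJ_i .
\end{equation}
For $k=1$, the relation $4\pi TA=\partial_r(\bar fA)-\bar fA/r$ gives $\psi_1=d\lambda r_+A+\bar fA/r_++8\pi G_N\lambda\sum_ia_iJ_i$. With $c_0=-(d-1)(d-2)\lambda c_1$, \eqref{gibbs} becomes $G=c_1A(1-r_+^2/\ell^2)/r_+$. This is the free energy found in~\cite{GPP}.

\paragraph{Static black holes at finite couplings.}
For $A=\Omega_{d-2}r^{d-2}$, the sum in \eqref{leib} is a binomial expansion of $(\lambda+\bar f/r^2)^p=r^{-2p}$. It gives
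\begin{equation}
\psi_k=\frac{(d-2)!}{(d-2k-1)!}\,\Omega_{d-2}\,r_+^{d-2k-1}-TS^{(k)} .
\end{equation}
This agrees with the derivative of $M=\Omega_{d-2}r_+^{d-1}\Upsilon(r_+^{-2})$ with respect to $c_k$ at fixed $S$.

\paragraph{Critical dimension.}
For $d=2k$, the coupling $c_k$ affects only the entropy, so $\psi_k/T$ must be topological. Here $\Upsilon_k=0$, and $A$ is a polynomial of degree $k-1$ in $z$, so $\R_k=0$. At $z=1/\lambda$ we have $A=\Omega_{d-2}\lambda^{1-k}$. Hence $A/\bar f$ equals $\Omega_{d-2}\lambda^{1-k}/\bar f$ plus a polynomial of degree $k-2$, and $\R_{k-1}=(d-2)!!\,\Omega_{d-2}$. We find
\begin{equation}
\psi_{d/2}=-2\pi d\,(d-2)!\,\Omega_{d-2}\,T .
\end{equation}
The spins, $r_+$ and $\ell$ have all cancelled from $\psi_k/T$, as the Chern-Gauss-Bonnet theorem requires.

\subsection{Myers-Perry black holes}

The derivation of \eqref{Ij} also holds for $\lambda=0$. Together with \eqref{flat}, it gives for the Myers-Perry solution~\cite{MyersPerry}
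\begin{equation}\label{MPpsi}
\psi_k=\nu_k\,\partial_r\big(w^k\D^{k-1}A\big)\Big|_{r_+}=\nu_k\big(r\,\D^kA-4\pi kT\,\D^{k-1}A\big)\Big|_{r_+},\qquad k\ge2 .
\end{equation}

For $k=2$, the first form equals $-4(d-3)\Omega_{d-2}m^2\,\partial_r\big(r\,\partial_r(r^\varepsilon/\Pi)\big)$. For distinct $a_i^2$, expanding $1/\Pi$ in partial fractions gives
\begin{equation}
\psi_2=(-1)^N4(d-3)\Omega_{d-2}m^2\sum_i\frac{(r_+^2+a_i^2)^{-3}}{\prod_{j\ne i}(a_i^2-a_j^2)}\times
\begin{cases}r_+^4-6a_i^2r_+^2+a_i^4,&d\text{ odd},\\ 4r_+(r_+^2-a_i^2),&d\text{ even},\end{cases}
\end{equation}
where $j$ also runs over the rotation planes. With $c_2=\alpha/16\pi$, the shift $\Delta G=c_2\psi_2$ is eq.~(26) of~\cite{WL}. That formula therefore holds in every dimension.

The first new case is the cubic term in $d=7$. Let $e_s$ be the elementary symmetric polynomials in the three ratios $a_i^2/r_+^2$. Then
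\begin{equation}
\psi_3=24\pi^3\Big[5-e_1+e_2-5e_3-4\pi Tr_+\big(15+3e_1-e_2+3e_3\big)\Big].
\end{equation}

In even dimensions, $A$ is a polynomial of degree $d/2-1$ in $r^2$ with non-negative coefficients. The $T\to0$ limit of \eqref{MPpsi} is then strictly positive for $2\le k<d/2$. Near extremality, every dynamical higher-order term with $c_k>0$ thus raises the mass at fixed $S$ and $J_i$, to first order in $c_k$ and for any ratio of the spins.

\section{Discussion}

We have extended the Smarr formula of~\cite{NL} from static, spherically symmetric black holes to stationary ones with any rotation and horizon topology. Expanding the theory around its vacuum confines the divergence to a single volume and isolates the dependence on the mass. On Kerr-Schild metrics the remaining integrands are total radial derivatives. This leads to \eqref{main}, which covers every Lovelock order, dimension and set of spins.

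The two results differ in scope. Equations \eqref{psi}, \eqref{first} and \eqref{smarr} are exact in the couplings, and they apply to any solution satisfying our assumptions. We have not proved that rotating solutions exist at finite couplings. For rotating black holes, \eqref{main} is the exact value of the potentials at $c_{k\ge2}=0$, so it determines the thermodynamics only to first order in those couplings.

We have not treated matter fields, de Sitter asymptotics or exactly extremal horizons. Degenerate vacua, where $\Upsilon'=0$ and the metric decays more slowly, also need a separate analysis.

Equations \eqref{total} and \eqref{avg} hold for an arbitrary function $m(r)$. They give the LL action on a family of metrics that contains both Kerr-AdS and the exact static solutions. This family may be a useful starting point for approximating rotating solutions at finite couplings.

\appendix
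\section{Angular average of the screen curvature}\label{app}

Here we prove \eqref{avg}. Put $u_\alpha=z+y_\alpha^2$, $x_\alpha=1/u_\alpha$ and $L^{(p)}(F^\perp)=H^p\Lambda_p$. Since $H/w=\Pi/(z^\varepsilon U)$ and $\D=2\partial_z$, the claim is
\begin{equation}\label{claim}
\big\langle U^{-p}\Lambda_p\big\rangle=2^p\nu_{p+1}\,\frac{z^{\varepsilon(p+1/2)}}{\Pi^{p+1}}\,\partial_z^p\big(z^{-\varepsilon/2}\Pi\big).
\end{equation}
We first expand $\Lambda_p$ in Schur polynomials of the $x_\alpha$. The average then reduces to determinants of one-dimensional integrals.

\subsection{Expansion in Schur polynomials}

Introduce Grassmann variables $\theta_I,\bar\theta_I$, and let $\int$ extract the coefficient of $\prod_I\bar\theta_I\theta_I$. The generalized Kronecker delta is $\int e^{\bar\theta\theta}\,\bar\theta_{I_1}\theta_{K_1}\bar\theta_{I_2}\theta_{K_2}\cdots$. Hence \eqref{Fperp} gives
\begin{equation}
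\Lambda_p=\int e^{\bar\theta\theta}\Big[(\bar\theta\mathsf S\theta)^2-(\bar\theta\mathsf A\theta)^2+(\bar\theta\mathsf A\bar\theta)(\theta\mathsf A\theta)\Big]^p .
\end{equation}
The bracket is the sum of the squares of four commuting quantities,
\begin{equation}
\chi_0=\bar\theta\mathsf S\theta,\quad\chi_1=i\bar\theta\mathsf A\theta,\quad
\chi_2=\tfrac12(\bar\theta\mathsf A\bar\theta+\theta\mathsf A\theta),\quad
\chi_3=\tfrac i2(\bar\theta\mathsf A\bar\theta-\theta\mathsf A\theta).
\end{equation}
Let $\mathbb E$ be the average over unit vectors $\mathsf e\in S^3$, and let $[\tau^{2p}]$ extract a Taylor coefficient. The moments of the three-sphere give
\begin{equation}
(\chi\cdot\chi)^p=4^pp!\,(p+1)!\,[\tau^{2p}]\,\mathbb E\,e^{\tau\,\mathsf e\cdot\chi}.
\end{equation}
We write $\mathsf e_0=\cos\vartheta$, which is distributed with weight $\frac2\pi\sin^2\vartheta\,\dd\vartheta$.

The Grassmann integral now factorizes over the blocks of the optical matrix. In a block \eqref{block}, each of $\chi_1,\chi_2,\chi_3$ squares to $-2y^2x^2\,\bar\theta_1\theta_1\bar\theta_2\theta_2$. Their products with one another and with $\bar\theta\theta$ vanish. Using $y^2x^2=x-zx^2$, the block contributes
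\begin{equation}
(1+\tau rx\cos\vartheta)^2-\tau^2y^2x^2\sin^2\vartheta=1+\beta x+z\tau^2x^2,\qquad
\beta=2\tau r\cos\vartheta-\tau^2\sin^2\vartheta .
\end{equation}
Therefore
\begin{equation}\label{gen}
\Lambda_p=4^pp!\,(p+1)!\,[\tau^{2p}]\;\mathbb E\Big[\Big(1+\frac{\tau\cos\vartheta}r\Big)^{\varepsilon}\prod_{\alpha=1}^n\big(1+\beta x_\alpha+z\tau^2x_\alpha^2\big)\Big].
\end{equation}

Let $s_{q,b}(x)$ be the Schur polynomial whose partition has $q-b$ parts equal to $2$ and $b$ parts equal to $1$. The dual Cauchy identity~\cite[\S I.4]{Mac}, applied to the two linear factors of the quadratic, reads
\begin{equation}
\prod_\alpha(1+\beta x_\alpha+z\tau^2x_\alpha^2)=\sum_{0\le b\le q\le n}(z\tau^2)^{q-b}\,h_b\,s_{q,b}(x),\qquad
\sum_bh_b\,\omega^b=\frac1{1-\beta\omega+z\tau^2\omega^2}.
\end{equation}
With $\eta=\tau r\omega$, the last series can be rearranged as
\begin{equation}
\sum_bh_b\,\omega^b=\sum_b\frac{(-\tau^2\omega)^b\sin^{2b}\vartheta}{(1-2\eta\cos\vartheta+\eta^2)^{b+1}} .
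\end{equation}
The $b$-th denominator generates the Gegenbauer polynomials $C^{(b+1)}_s(\cos\vartheta)$. These are orthogonal for the weight $\sin^{2b+2}\vartheta\,\dd\vartheta$, which is exactly the weight that appears. Only $C_0=1$ survives the average. With an extra factor $\cos\vartheta$, only $C_1=2(b+1)\cos\vartheta$ survives.

In terms of the rising factorial $(x)_b$, the moments we need are
\begin{equation}
\sigma_b=\mathbb E\sin^{2b}\vartheta=\frac{(3/2)_b}{(b+1)!},\qquad
\mathbb E\big[\sin^{2b}\vartheta\cos^2\vartheta\big]=\frac{\sigma_b}{2(b+2)} .
\end{equation}
They give
\begin{equation}
\mathbb E\,h_b=(-\tau^2)^b\sigma_b,\qquad
\mathbb E\Big[\frac{\tau\cos\vartheta}{r}\,h_b\Big]=-\frac{2b}{2b+1}\,(-\tau^2)^b\sigma_b .
\end{equation}
After averaging, the $(q,b)$ term is proportional to $\tau^{2q}$. Thus \eqref{gen} selects $q=p$:
\begin{equation}\label{schur}
\Lambda_p=4^pp!\,(p+1)!\sum_{b=0}^p(-1)^b\,\frac{(3/2-\varepsilon)_b}{(b+1)!}\,z^{p-b}\,s_{p,b}(x).
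\end{equation}

\subsection{Integration over the sphere}

By continuity we may assume $0\le a_0<a_1<\dots<a_n$. The round measure induces a measure on the simplex $\sum_{i=0}^n\mu_i^2=1$. Its density is constant for odd $d$ and proportional to $1/|\mu_0|$ for even $d$.

Setting $z=-a_i^2$ in \eqref{U} shows that the $\mu_i^2$ are affine functions of the elementary symmetric polynomials in the $y_\alpha^2$. For even $d$ it also gives $\mu_0^2\propto\prod_\alpha y_\alpha^2$. Up to normalization, the measure is therefore
\begin{equation}
\Delta(u)\prod_\alpha y_\alpha^\varepsilon\,\dd y_\alpha,\qquad a_{\alpha-1}\le y_\alpha\le a_\alpha,
\end{equation}
where $\Delta$ is the Vandermonde determinant.

Write $|f_1,f_2,\dots|$ for the determinant whose columns are the listed functions, with one row for each variable. A hat marks an omitted column. The expression of a Schur polynomial as a ratio of determinants~\cite[\S I.3]{Mac} gives
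\begin{equation}\label{alt}
\Delta(u)\,U^{-p}s_{p,b}(x)=\big|u^{-p-2},\dots,\widehat{u^{-b-2}},\dots,u^{-2},\;1,u,\dots,u^{n-p-1}\big| .
\end{equation}
For the $N$ variables $v_i=z+a_i^2$ of the rotation planes, the same formula gives
\begin{equation}\label{miss}
\big|1,v,\dots,\widehat{v^{\,q}},\dots,v^N\big|=\Delta(v)\,\frac{\partial_z^q\Pi}{q!},
\end{equation}
because $\partial_z^q\Pi/q!$ is their elementary symmetric polynomial of degree $N-q$.

\paragraph{Odd dimensions.}
We integrate row $\alpha$ of \eqref{alt} over $v_{\alpha-1}\le u_\alpha\le v_\alpha$. The power $u^{-1}$ is absent, so no logarithm arises. The determinant of differences of primitives equals a determinant of size $n+1$ with an additional constant column. The sign from moving that column into order cancels the signs of the $p$ negative exponents. By \eqref{miss}, the integral is
\begin{equation}
\frac{b+1}{(p+1)!\,(n-p)!}\,\big|v^{-p-1},\dots,\widehat{v^{-b-1}},\dots,v^{n-p}\big|
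=\frac{(b+1)\,\Delta(v)}{(p+1)!\,(n-p)!}\,\frac{\partial_z^{p-b}\Pi}{(p-b)!\;\Pi^{p+1}} .
\end{equation}
The case $p=0$ gives the normalization $\Delta(v)/n!$. Inserting this in \eqref{schur}, we find
\begin{equation}
\big\langle U^{-p}\Lambda_p\big\rangle=\frac{4^p\,n!}{(n-p)!\;\Pi^{p+1}}\sum_{b=0}^p\binom pb(-1)^b\big(\tfrac12\big)_b\,z^{p-b}\,\partial_z^{p-b}\Pi .
\end{equation}
By the Leibniz rule, the sum equals $z^{p+1/2}\partial_z^p(z^{-1/2}\Pi)$. Since $\nu_{p+1}=2^pn!/(n-p)!$, this is \eqref{claim} for $\varepsilon=1$.

\paragraph{Even dimensions.}
Define $\Phi_e=\partial_y(y\,u^e)=(2e+1)u^e-2ez\,u^{e-1}$, and consider
\begin{equation}
W=\big|\Phi_{-p-1},\dots,\Phi_{-2},\;\Phi_0,\dots,\Phi_{n-p-1}\big| .
\end{equation}
Column operations turn the last $n-p$ columns into $1,\dots,u^{n-p-1}$, with an overall factor $(2n-2p-1)!!$.

Each of the first $p$ columns is $\Phi_{-q}=2qz\,u^{-q-1}-(2q-1)u^{-q}$. A term in their expansion vanishes if a power is repeated. The surviving terms take $u^{-q-1}$ for $q\ge b+2$ and $u^{-q}$ for $q\le b+1$, for some $0\le b\le p$. Each is the determinant \eqref{alt}, with coefficient
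\begin{equation}
(2z)^{p-b}\frac{(p+1)!}{(b+1)!}\,(-1)^b(2b+1)!!=2^p(p+1)!\,(-1)^b\frac{(3/2)_b}{(b+1)!}\,z^{p-b}.
\end{equation}
These coefficients match those of \eqref{schur}, so
\begin{equation}
\Delta(u)\,U^{-p}\Lambda_p=\frac{2^pp!}{(2n-2p-1)!!}\,W .
\end{equation}

The primitives $y\,u^e$ vanish at $a_0=0$. Integrating each row, adding the rows successively and using \eqref{miss}, we get
\begin{equation}
\int W\prod_\alpha\dd y_\alpha=\Big(\prod_ia_i\Big)\big|v^{-p-1},\dots,\widehat{v^{-1}},\dots,v^{n-p-1}\big|
=\Big(\prod_ia_i\Big)\,\Delta(v)\,\frac{\partial_z^p\Pi}{p!\;\Pi^{p+1}} .
\end{equation}
Dividing by the case $p=0$ gives
\begin{equation}
\big\langle U^{-p}\Lambda_p\big\rangle=2^p\,\frac{(2n-1)!!}{(2n-2p-1)!!}\,\frac{\partial_z^p\Pi}{\Pi^{p+1}} .
\end{equation}
This is \eqref{claim} for $\varepsilon=0$, and the proof of \eqref{avg} is complete.

\end{document}
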